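# Colonel Blotto Games with Favoritism Revisited: Optimal Univariate Distributions from the Intermediate Value Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu and Loiseau proved that every *Colonel Blotto game with favoritism* has a set of optimal univariate distributions. Their proof solves a system of two budget equations by a winding-number argument in the plane. We give a short proof of the full theorem based on the intermediate value theorem on the real line. First, we describe the equilibria of the underlying all-pay auctions by one formula in place of six. We then solve one budget equation along each ray from the origin, and subtract the two equations to find a ray on which the other also holds. The proof needs no restriction on budgets or favoritism. It also gives explicit bounds on the ratio of the two unknowns and leads to the uniqueness of the solution.

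## 1 Introduction

In the *Colonel Blotto game* [Borel, 1921], two players spread fixed budgets over $n$ battlefields, and each battlefield goes to whoever commits more to it. Vu and Loiseau [2021] added two kinds of *favoritism* to this model: resources may be in place before play starts, and a unit of resource may count for more in one player's hands than in the other's. Player A then takes battlefield $i$ when the allocations satisfy $x^A_i>q_ix^B_i-p_i$.

Their main theorem provides *optimal univariate distributions* for this game, that is, marginals that meet the budgets in expectation and are best responses to each other. The distributions depend on two positive numbers, which must solve two budget equations. The difficulty is to show that such numbers exist. The original proof follows the image of a rectangle's boundary under a planar map, estimates each of the four sides, and concludes from a nonzero winding number.

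In this paper, we reprove the theorem from first principles and make three contributions:

1. We write the equilibrium of the *all-pay auction with favoritism* in terms of a single length $\ell$, so that one computation verifies it for all parameters.
2. We solve the budget equations by applying the intermediate value theorem twice. The key point is that the two equations have the same quadratic part. It cancels on subtraction, and what remains is bounded in terms of the total pre-allocations.
3. As a complement, we show that the positive solution is unique.

**Related Work.** The model, the distributions and the statement of Theorem 1 are due to Vu and Loiseau [2021]. Later studies of pre-allocation use their result and derive closed forms in special cases [Chandan et al., 2022; Paarporn et al., 2023; Jiao et al., 2026]. We know of no other proof of the general statement.

The closest method is that of Kovenock and Roberson [2021], for games without favoritism but with player-specific values. There the equations are homogeneous, so the scale can be eliminated and the intermediate value theorem applied to the ratio of the unknowns. Perchet et al. [2022] give explicit bounds on that ratio. We borrow the use of the ratio. Pre-allocations destroy homogeneity, which is why Vu and Loiseau set this approach aside. We show that monotonicity along rays can take its place.

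Passing from budgets to all-pay auctions through multipliers is standard [Roberson, 2006]. So is certifying optimality by an affine bound on the payoff [Bell and Cover, 1980; Myerson, 1993]. The auction equilibria extend those of Hillman and Riley [1989], Baye et al. [1996] and Konrad [2002]. Our length $\ell$ is a shifted and truncated form of the quantity $h_i$ of Vu and Loiseau, and of the threshold of Siegel [2009]. No result from these works is used in our proofs.

**Notation.** We write $[n]=\{1,\dots,n\}$, $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$, so that $z=z^+-z^-$. Sums run over $i\in[n]$ unless stated otherwise.

**Outline of the Paper.** Section 2 defines the games and Section 3 treats the auction. Section 4 proves the main theorem, Section 5 gives two consequences, and Section 6 concludes. The appendices contain the remaining verifications.

## 2 Games Formulations

### 2.1 Colonel Blotto and General Lotto Games with Favoritism

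Players A and B have budgets $X^A,X^B>0$. Battlefield $i\in[n]$ has a value $w_i>0$ and parameters $p_i\in\mathbb R$ and $q_i>0$. We fix a tie-breaking parameter $\alpha\in[0,1]$, and let $\beta(x,y)$ equal $1$, $\alpha$ or $0$ according as $x>y$, $x=y$ or $x<y$.

**Definition 1.** In the *Colonel Blotto game with favoritism* $\mathcal{CB}^F_n$, a pure strategy of Player $\phi\in\{A,B\}$ is a vector $\boldsymbol x^\phi\in\mathbb R^n_{\ge0}$ with $\sum_i x_i^\phi\le X^\phi$. Player A receives $\sum_i w_i\,\beta(x_i^A,q_ix_i^B-p_i)$, and Player B receives the rest of $\sum_i w_i$. The *General Lotto game with favoritism* $\mathcal{GL}^F_n$ has the same payoffs, but a random allocation need only respect the budget in expectation.

**Definition 2.** Distributions $\{F_i^A,F_i^B:i\in[n]\}$ are *optimal univariate distributions* (OUDs) of $\mathcal{CB}^F_n$ if, for each player $\phi$:

- (C.1) every $F_i^\phi$ is supported in $\mathbb R_{\ge0}$;
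- (C.2) the means of $F_1^\phi,\dots,F_n^\phi$ sum to at most $X^\phi$;
- (C.3) against the opponent's distributions, no pure strategy earns Player $\phi$ more than drawing from $F_1^\phi,\dots,F_n^\phi$.

Vu and Loiseau also assume $n\ge3$, $X^A\le X^B$, and two conditions that exclude overwhelming favoritism. We need none of these.

### 2.2 All-pay Auctions with Favoritism

**Definition 3.** The *all-pay auction with favoritism* has values $u^A,u^B>0$ and parameters $p\in\mathbb R$, $q>0$. If Players A and B bid $x\ge0$ and $y\ge0$, their payoffs are $u^A\beta(x,qy-p)-x$ and $u^B[1-\beta(x,qy-p)]-y$ respectively.

## 3 Equilibria of All-pay Auctions with Favoritism

Given such an auction, set

$$\ell=\big(\min\{u^A-p^-,\ qu^B-p^+\}\big)^+. \tag{1}$$

Define independent random bids $\xi$ for Player A and $\eta$ for Player B as follows:

- $\xi$ has density $1/(qu^B)$ on $(p^-,\,p^-+\ell\,]$, and its remaining mass is at $0$;
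- $q\eta$ has density $1/u^A$ on $(p^+,\,p^++\ell\,]$, and its remaining mass is at $0$.

These are probability distributions because $\ell\le qu^B$ and $\ell\le u^A$. Their means are

$$\mathbb E\xi=\frac{\ell(\ell+2p^-)}{2qu^B},\qquad \mathbb E\eta=\frac{\ell(\ell+2p^+)}{2qu^A}. \tag{2}$$

**Lemma 1.** *The pair $(\xi,\eta)$ is an equilibrium of the auction. Moreover, no bid $x>p^-+\ell$ is a best response to $\eta$.*

The proof is in Appendix A. Intuitively, a player who competes first pays off her handicap and then randomizes over a range of length $\ell$, measured in Player A's units. On this range, the opponent's density makes each extra unit of bid return exactly its cost.

## 4 Optimal Univariate Distributions of the Colonel Blotto Game with Favoritism

We attach one auction to each battlefield.

**Definition 4.** For $(a,b)\in\mathbb R^2_{>0}$ and $i\in[n]$, let $\xi_i,\eta_i$ be the bids of Section 3 for $p=p_i$, $q=q_i$, $u^A=w_ia$ and $u^B=w_ib$. The corresponding length is

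$$\ell_i=\big(\min\{w_ia-p_i^-,\ q_iw_ib-p_i^+\}\big)^+ .$$

By (2), the players' total expected allocations are the continuous functions

$$E^A(a,b)=\frac1b\sum_i\frac{\ell_i(\ell_i+2p_i^-)}{2q_iw_i},\qquad E^B(a,b)=\frac1a\sum_i\frac{\ell_i(\ell_i+2p_i^+)}{2q_iw_i}. \tag{3}$$

We consider the system

$$E^A(a,b)=X^A,\qquad E^B(a,b)=X^B. \tag{4}$$

These are exactly the distributions and the system of Vu and Loiseau; Appendix B.1 translates between the two notations. Their main theorem reads as follows.

**Theorem 1** (Vu and Loiseau, 2021). *For any game $\mathcal{CB}^F_n$:*

*(i) System (4) has a solution $(a,b)\in\mathbb R^2_{>0}$.*

*(ii) For every such solution, the distributions of $\xi_i,\eta_i$, $i\in[n]$, are OUDs of $\mathcal{CB}^F_n$.*

We begin with the easier part.

**Proof of Result (ii).** Condition (C.1) holds by construction, and (C.2) holds by (4). Let $\pi_i(x)=w_i\,\mathbb E\beta(x,q_i\eta_i-p_i)$ be Player A's expected gain from allocating $x$ to battlefield $i$. Her payoff from bidding $x$ in the $i$-th auction is $a\pi_i(x)-x$. By Lemma 1, this is at most $\mathbb E[a\pi_i(\xi_i)-\xi_i]$. Summing over $i$ and using $\sum_i\mathbb E\xi_i=X^A$, we get, for every $\boldsymbol x\in\mathbb R^n_{\ge0}$,

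$$\sum_i\pi_i(x_i)\le\sum_i\mathbb E\pi_i(\xi_i)+\frac1a\Big(\sum_i x_i-X^A\Big). \tag{5}$$

The last term is nonpositive when $\boldsymbol x$ is a pure strategy. The same argument, with $b$ in place of $a$, applies to Player B. This proves (C.3). ∎

**Proof of Result (i).** We work on the rays $b=ta$, where $t>0$.

*Step 1: Each ray has exactly one point with $E^B=X^B$, and this point depends continuously on $t$.*

Fix $t$ and put $r_i=\ell_i/a$. On the ray,

$$r_i=\Big(\min\Big\{w_i-\frac{p_i^-}{a},\ q_iw_it-\frac{p_i^+}{a}\Big\}\Big)^+,\qquad E^B(a,ta)=\sum_i\frac{r_i\,(ar_i+2p_i^+)}{2q_iw_i}.$$

Each $r_i$ is nondecreasing in $a$. Hence $E^B(a,ta)$ is nondecreasing in $a$, and strictly increasing wherever it is positive.

As $a\to\infty$, each $r_i$ has a positive limit, so $E^B(a,ta)\to\infty$. As $a\to0$, the terms with $p_i\ne0$ eventually vanish, and a term with $p_i=0$ is at most $aw_i/(2q_i)$. So $E^B(a,ta)\to0$. By the intermediate value theorem, there is a unique $a(t)>0$ with $E^B(a(t),ta(t))=X^B$.

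For continuity, take any $0<a_1<a(t)<a_2$. The inequalities $E^B(a_1,sa_1)<X^B<E^B(a_2,sa_2)$ hold at $s=t$, and hence for all $s$ near $t$. For such $s$, they force $a_1<a(s)<a_2$.

*Step 2: One of these points also has $E^A=X^A$.*

The terms $\ell_i^2$ in (3) cancel on subtraction:

$$bE^A-aE^B=\sum_i\frac{p_i^-\ell_i}{q_iw_i}-\sum_i\frac{p_i^+\ell_i}{q_iw_i}.$$

Put $P^A=\sum_ip_i^+$ and $P^B=\sum_ip_i^-/q_i$. Since $0\le\ell_i\le w_ia$, the first sum lies in $[0,aP^B]$. Since $0\le\ell_i\le q_iw_ib$, the second lies in $[0,bP^A]$. Now evaluate at $(a,b)=(a(t),ta(t))$ and divide by $b$. The continuous function $f(t)=E^A(a(t),ta(t))$ satisfies

$$\frac{X^B}{t}-P^A\ \le\ f(t)\ \le\ \frac{X^B+P^B}{t}. \tag{6}$$

Thus $f(t)>X^A$ for small $t$ and $f(t)<X^A$ for large $t$. By the intermediate value theorem, $f(t)=X^A$ for some $t>0$. Then $(a(t),ta(t))$ solves (4). ∎

The numbers $P^A$ and $P^B$ are the players' total pre-allocations, each counted in its owner's units. By (6), every positive solution satisfies

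$$\frac{X^B}{X^A+P^A}\ \le\ \frac ba\ \le\ \frac{X^B+P^B}{X^A}. \tag{7}$$

Without pre-allocations, this reduces to $b/a=X^B/X^A$.

**Example 1.** Take the instance of Vu and Loiseau with $X^A=X^B=2$, $\boldsymbol w=(1,1)$, $\boldsymbol p=(-2,0)$ and $\boldsymbol q=(1/2,1)$. Here $P^A=0$ and $P^B=4$, so (7) gives $1\le b/a\le3$. The solution is $(a,b)=(2+2/\sqrt3,\ 2+2\sqrt3)$, with $\ell_1=2/\sqrt3$ and $\ell_2=a$. It lies on the ray $t=\sqrt3$.

## 5 Equilibria Results for the Games with Favoritism

Taking expectations in (5), and in its counterpart for Player B, recovers the equilibrium statements that Vu and Loiseau draw from their theorem.

**Corollary 1.** *Let $(a,b)$ be a positive solution of (4). Any strategies with marginals $(\xi_i)_{i\in[n]}$ and $(\eta_i)_{i\in[n]}$ form an equilibrium of $\mathcal{GL}^F_n$. If they respect the budgets almost surely, they also form an equilibrium of $\mathcal{CB}^F_n$.*

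Theorem 1 leaves open how many solutions there are. The second assertion of Lemma 1 settles this, as we show in Appendix B.2.

**Proposition 1.** *System (4) has exactly one positive solution.*

## 6 Concluding Discussion

We proved the existence of OUDs under favoritism from one auction formula, monotonicity along rays, and the bounds (6). The proof also shows how to locate the solution: ordinary bisection finds $a(t)$ on each ray, and finds $t$ in the interval (7). Like the original theorem, our results concern marginals. They do not decide when these marginals can be coupled so as to respect the budgets almost surely.

## Appendix A: Supplementary Material for Section 3

**Proof of Lemma 1.** Let $U(x)=u^A\,\mathbb P(q\eta\le x+p)-x$. This is Player A's payoff from the bid $x$ if all ties go to her, so it bounds her true payoff from above.

If $x<p^-$, then $x+p<0$. If $x\ge p^-$, then $x+p=p^++(x-p^-)$, so $\mathbb P(q\eta>x+p)=(p^-+\ell-x)^+/u^A$. Therefore

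$$U(x)=\begin{cases}-x,&0\le x<p^-,\\ u^A-\max\{x,\ p^-+\ell\},&x\ge p^-.\end{cases}$$

Put $c=u^A-p^--\ell$. Then $U\le c^+$ everywhere, with strict inequality for $x>p^-+\ell$. Moreover, $U(\xi)=c^+$ almost surely:

- If the interval $(p^-,p^-+\ell\,]$ is nonempty, then (1) gives $\ell\le u^A-p^-$, so $U=c\ge0$ on it.
- If $p\ge0$, then $U(0)=c=u^A-\ell\ge0$.
- If $p<0$ and $\xi$ has an atom at $0$, then $\ell<qu^B=qu^B-p^+$. By (1), $\ell\ge u^A-p^-$, so $c^+=0=U(0)$.

Since $\xi$ and $\eta$ are independent, a tie $\xi=q\eta-p$ can have positive probability only if both have an atom at $0$ and $p=0$. But $p=0$ gives $\ell=\min\{u^A,qu^B\}$, so one of them has no atom. Hence ties have probability zero, and $\xi$ earns $\mathbb EU(\xi)=c^+$. Thus $\xi$ is a best response to $\eta$, and no bid above $p^-+\ell$ is.

Player B wins when $y>x/q+p/q$. She is therefore the first player of the auction obtained by replacing $(u^A,u^B,p,q,\alpha)$ with $(u^B,u^A,-p/q,1/q,1-\alpha)$. This replacement turns $\ell$ into $\ell/q$ and exchanges the distributions of $\xi$ and $\eta$. So $\eta$ is a best response to $\xi$. ∎

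## Appendix B: Supplementary Material for Sections 4 and 5

### B.1 Correspondence with the Original Formulation

Our pair $(a,b)$ is the pair $\kappa$ of Vu and Loiseau. They list the distributions in six cases, in their Table 1. Evaluating Definition 4 in each case gives the table below, where the index $i$ is dropped. Each variable is uniform on its interval apart from its atom at $0$. The rows agree with theirs.

| Case | Condition | $\ell$ | $\mathbb P(\xi=0)$ | Interval of $\xi$ | $\mathbb P(\eta=0)$ | Interval of $\eta$ |
|---|---|---|---|---|---|---|
| $I_1^+$ | $p\ge0,\ qwb-p\le0$ | $0$ | $1$ | none | $1$ | none |
| $I_2^+$ | $p\ge0,\ 0<qwb-p\le wa$ | $qwb-p$ | $\frac p{qwb}$ | $(0,qwb-p]$ | $1-\frac{qwb-p}{wa}$ | $(\frac pq,wb]$ |
| $I_3^+$ | $p\ge0,\ qwb-p>wa$ | $wa$ | $1-\frac a{qb}$ | $(0,wa]$ | $0$ | $(\frac pq,\frac{wa+p}q]$ |
| $I_1^-$ | $p<0,\ wa+p\le0$ | $0$ | $1$ | none | $1$ | none |
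| $I_2^-$ | $p<0,\ 0<wa+p\le qwb$ | $wa+p$ | $1-\frac{wa+p}{qwb}$ | $(-p,wa]$ | $\frac{-p}{wa}$ | $(0,\frac{wa+p}q]$ |
| $I_3^-$ | $p<0,\ wa+p>qwb$ | $qwb$ | $0$ | $(-p,qwb-p]$ | $1-\frac{qb}a$ | $(0,wb]$ |

They write the system as $g^A=g^B=0$, in terms of $h_i=\min\{q_iw_ib,\ w_ia+p_i\}$ and the sets

$$I^+=\{i:p_i\ge0,\ q_iw_ib>p_i\},\qquad I^-=\{i:p_i<0,\ w_ia>-p_i\}.$$

With $I=I^+\cup I^-$, their functions are

$$g^A=\sum_{i\in I}\frac{h_i^2-(p_i^+)^2}{2q_iw_i}-X^Ba,\qquad g^B=\sum_{i\in I}\frac{(h_i-p_i)^2-(p_i^-)^2}{2q_iw_i}-X^Ab.$$

We have $i\in I$ exactly when $\ell_i>0$, and in that case $h_i=\ell_i+p_i^+$ and $h_i-p_i=\ell_i+p_i^-$. Hence $g^A=a(E^B-X^B)$ and $g^B=b(E^A-X^A)$. Their system and System (4) therefore have the same positive solutions.

### B.2 Proof of Proposition 1

We use the standard interchangeability of equilibria in constant-sum games. Let $(a,b)$ and $(a',b')$ be positive solutions, with marginals $(\boldsymbol\xi,\boldsymbol\eta)$ and $(\boldsymbol\xi',\boldsymbol\eta')$ and lengths $\ell_i$ and $\ell_i'$. Write $\Pi$ for Player A's payoff in $\mathcal{GL}^F_n$. By Corollary 1,

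$$\Pi(\boldsymbol\xi',\boldsymbol\eta)\le\Pi(\boldsymbol\xi,\boldsymbol\eta)\le\Pi(\boldsymbol\xi,\boldsymbol\eta')\le\Pi(\boldsymbol\xi',\boldsymbol\eta')\le\Pi(\boldsymbol\xi',\boldsymbol\eta),$$

so all these payoffs are equal. Both $\boldsymbol\xi$ and $\boldsymbol\xi'$ have expected total $X^A$. With $\pi_i$ defined from $\eta_i$ as in Section 4, it follows that

$$\sum_i\mathbb E[a\pi_i(\xi_i')-\xi_i']=\sum_i\mathbb E[a\pi_i(\xi_i)-\xi_i].$$

By Lemma 1, each term on the left is at most the corresponding term on the right. So equality holds term by term, and $\xi_i'$ is a best response to $\eta_i$ in the $i$-th auction. The second assertion of Lemma 1 gives $\xi_i'\le p_i^-+\ell_i$ almost surely, that is, $\ell_i'\le\ell_i$.

Exchanging the two solutions gives $\ell_i'=\ell_i$ for all $i$. By (3) and (4), the lengths determine $a$ and $b$, so $(a',b')=(a,b)$. Existence is Result (i) of Theorem 1. ∎
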